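\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,array,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\gtd}{\operatorname{gtd}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Spin}{\mathbf{Spin}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Mat}{\operatorname{Mat}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The generic transitivity degree of an algebraic group]
{The generic transitivity degree\\ of an arbitrary connected algebraic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

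\begin{abstract}
The generic transitivity degree $\gtd(G)$ of a connected algebraic group $G$ was introduced by Popov, who found it for reductive groups in characteristic $0$. We find it for every connected algebraic group over every algebraically closed field. It equals $1$ for nilpotent groups and $2$ for the other solvable groups. For a nonsolvable group it is determined by the types of the simple quotients, with exactly one exception, which occurs in characteristic $2$ and comes from the six-dimensional module of $\mathbf G_2$. We also classify, in every characteristic, the primitive generically $3$-transitive actions of all connected algebraic groups, and all generically $3$-transitive actions of simple groups not of type ${\sf A}$. As an application, for every simple group $G$ we list the homogeneous spaces on which $\gtd(G)$ is attained.
\end{abstract}

\maketitle

\section{\bf Introduction}

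This paper answers the following question, which goes back to {\sc V.~L.~Popov} \cite{popov}.

\begin{question}\label{q}
Let $G$ be a connected algebraic group over an algebraically closed field $k$ of characteristic $p\ge 0$. What is the largest $n$ for which $G$ has a nontrivial action on an irreducible variety $X$ with an open orbit in $X^n$?
\end{question}

We use the terminology of \cite{popov}.

\begin{definition}
An action of $G$ on an irreducible variety $X$ is {\it generically $n$-transitive} if $G$ has an open orbit in $X^n$. The supremum of such $n\ge0$ is denoted by $\gtd(G:X)$. For $G\ne\{e\}$, the {\it generic transitivity degree} $\gtd(G)$ is the maximum of $\gtd(G:X)$ over all nontrivial actions.
\end{definition}

For $p=0$, Popov calculated $\gtd(G)$ for reductive $G$. He also showed that $\gtd(G)\le2$ for solvable and $\gtd(G)=1$ for nilpotent linear groups, \cite[Theorem 1]{popov}. That theorem says nothing about groups that are neither solvable nor reductive. Positive characteristic is left as a problem in \cite[Section 2]{popov}, and is recorded as open in the survey \cite{bd}. A related problem, that of bounding the degree of an action by $\dim X$, has been solved: one has $\gtd(G:X)\le\dim X+2$ for $\dim X>0$, and the extremal case is known. This is due to {\sc Freitag} and {\sc Moosa} \cite{fm} for $p=0$, and to {\sc Karhum\"aki} and {\sc Ramsey} \cite{kr} for all $p$. These results do not determine $\gtd(G)$.

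Our results are Theorems \ref{main1}--\ref{main5} below. The first of them answers Question~\ref{q} with no restriction on $G$ or $p$; in particular, $G$ need not be linear. For a simple group $S$, define $\tau(S)$ by Table 1.

\begin{center}
\vskip 2mm
\begin{tabular}{c||c|c|c|c|c|c}
type of $S$ & ${\sf A}_l$ & ${\sf B}_l,{\sf C}_l$, $l\ge2$ & ${\sf D}_l$, $l\ge4$ & ${\sf E}_6$ & ${\sf E}_7$ & ${\sf E}_8,{\sf F}_4,{\sf G}_2$\\
\hline
$\tau(S)$ & $l+2$ & $3$ & $3$ & $4$ & $3$ & $2$
\end{tabular}
\vskip 2mm
Table 1
\vskip 2mm
\end{center}

\noindent For a nonsolvable connected group $G$, let $\tau(G)$ be the maximum of $\tau(S)$ over the simple quotients $S$ of $G$. If $p=2$, then $\mathbf G_2$ is an irreducible subgroup of $\GL_6$, and we put
\[
\Gamma:=k^6\rtimes(\Gm\cdot\mathbf G_2),
\]
where $\Gm$ is the group of scalar matrices.

\begin{theorem}\label{main1}
Let $G$ be a nontrivial connected algebraic group.
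\begin{enumerate}
\item[\rm(i)] If $G$ is nilpotent, then $\gtd(G)=1$.
\item[\rm(ii)] If $G$ is solvable but not nilpotent, then $\gtd(G)=2$.
\item[\rm(iii)] If $G$ is not solvable, then
\[
\gtd(G)=\tau(G),
\]
unless $p=2$, $\tau(G)=2$, and there is a surjective homomorphism $G\to\Gamma$. In that case $\gtd(G)=3$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor1}
Let $G$ be a nonsolvable connected linear group with radical $R$. If $p\ne2$, then $\gtd(G)=\gtd(G/R)$, and this value is attained on $G/P$ for some maximal parabolic subgroup $P$. If $p=2$, both assertions fail for $G=\Gamma$.
\end{corollary}

We obtain Theorem \ref{main1} from a classification of actions. Call the action of $G$ on $G/Q$ {\it primitive} if $Q$ is a maximal proper closed subgroup. Theorems \ref{main2}--\ref{main4} list the primitive generically $n$-transitive actions for every $n\ge3$. They form a generic counterpart of {\sc Knop}'s classification of multiply transitive actions \cite{knop}.

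\begin{theorem}\label{main2}
Let a connected algebraic group $G$ act on $G/Q$ faithfully, primitively, and generically $2$-transitively. Then one of the following holds:
\begin{enumerate}
\item[\rm(a)] $G$ is simple and $Q$ is a maximal parabolic subgroup;
\item[\rm(b)] there are a connected irreducible group $H\subseteq\GL(V)$ and a bijective homomorphism $G\to V\rtimes H$ mapping $Q$ onto $H$. In this case
\[
\gtd(G:G/Q)=1+\gtd(H:V).
\]
\end{enumerate}
\end{theorem}

This dichotomy is of the familiar O'Nan--Scott kind, cf.\ \cite{knop}, \cite{mp}, \cite{fm}, \cite{kr}. The main task is to find the degrees in the two cases. Let $P_i$ be the standard maximal parabolic subgroup attached to the $i$th simple root, and let $P_{i,j}=P_i\cap P_j$.

\begin{theorem}\label{main3}
Let $G$ be a simple group.
\begin{enumerate}
\item[\rm(i)] If $G$ is of type ${\sf A}_l$, then $\gtd(G:G/P_i)$ is the largest integer $d$ such that $d\,i(l+1-i)<(l+1)^2$.
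\item[\rm(ii)] Let $G$ be of another type and let $P$ be a proper parabolic subgroup. If $P$ is conjugate to a subgroup in Table $2$, then $\gtd(G:G/P)$ is given by that table. Otherwise $\gtd(G:G/P)=2$.
\end{enumerate}
\end{theorem}

\begin{center}
\begin{tabular}{c|c|c}
type of $G$ & $P$ & $\gtd(G:G/P)$\\
\hline\hline
${\sf B}_l,{\sf C}_l$, $l\ge2$ & $P_1,\ P_l$ & $3$\\
${\sf D}_l$, $l\ge4$ & $P_1,\ P_{l-1},\ P_l,\ P_{1,l-1},\ P_{1,l}$ & $3$\\
${\sf D}_l$, $l\ge4$ even & $P_{l-1,l}$ & $3$\\
${\sf E}_6$ & $P_1,\ P_6$ & $4$\\
${\sf E}_7$ & $P_7$ & $3$
\end{tabular}
\vskip 2mm
Table 2
\vskip 2mm
\end{center}

\begin{remark}\label{char0}
For $p=0$, Theorem \ref{main3} is due to Popov \cite[Theorem 3]{popov} when $P$ is maximal, and to {\sc Devyatov} \cite[Theorem 2]{dev} when it is not. We use these two results to get the upper bounds for $p>0$. The open orbits are constructed here for all $p$.
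\end{remark}

Given a connected irreducible group $K\subseteq\GL(W)$, $\dim W=w\ge1$, and an integer $n\ge1$, denote by $K[n]$ the image of $\SL_n\times K$ in $\GL(k^n\otimes W)$. For $0<n<tw$, we call the passage from $K[n]$ to $K[tw-n]$ a {\it $t$-castling}. It is the castling transformation of {\sc Sato} and {\sc Kimura} \cite{sk}, applied to the sum of $t$ copies of the module.

\begin{theorem}\label{main4}
Let $H\subseteq\GL(V)$ be a connected irreducible group and let $t\ge2$. Then $\gtd(H:V)\ge t$ if and only if a finite, possibly empty, sequence of $t$-castlings takes $H$ to one of the following groups:
\begin{enumerate}
\item[\rm(a)] $K[n]$, where either $n>tw$, or $n=tw$ and $K$ contains the scalars;
\item[\rm(b)] for $t=2$ only,
\begin{itemize}
\item $\Gm\cdot\Sp_n\subset\GL_n$, with $n\ge4$ even;
\item the images of $\SL_m$ and $\GL_m$ in $\GL(\Lambda^2k^m)$, with $m\ge5$ odd;
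\item $\Gm\cdot\Spin_{10}\subset\GL_{16}$;
\item $\Gm\cdot\mathbf G_2\subset\GL_6$, if $p=2$.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{remark}
For $p=0$, the examples in (b) are known from the theory of prehomogeneous vector spaces, \cite{sk}, \cite{kimura}. The last example reflects a known factorization of $\Sp_6$ in characteristic $2$, \cite{lss}. The extreme case $t\ge\dim V$ is treated, in the wider setting of groups of finite Morley rank, by {\sc Berkman} and {\sc Borovik} \cite{bb}.
\end{remark}

For simple groups not of type ${\sf A}$ one can also drop primitivity. In \cite[Section 3]{popov} Popov asks which subgroups $Q$ of a reductive group give generically $2$-transitive actions, and he constructs nonparabolic examples when the Weyl group does not contain $-1$. Part (i) of the next theorem settles the complementary case.

\begin{theorem}\label{main5}
Let $Q$ be a nonparabolic closed subgroup of a connected semisimple group $G$.
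\begin{enumerate}
\item[\rm(i)] If the Weyl group of $G$ contains $-1$, then $\gtd(G:G/Q)=1$.
\item[\rm(ii)] Let $G$ be simple and not of type ${\sf A}$. Then $\gtd(G:G/Q)\ge3$ if and only if $G$ is of type ${\sf D}_l$, $l\ge5$ is odd, and $Q^0$ is conjugate to the commutator group of $P_{l-1}$ or of $P_l$. In this case $\gtd(G:G/Q)=3$.
\end{enumerate}
\end{theorem}

For $p=0$, part (i) is close to {\sc Panyushev}'s theory of doubled actions \cite{pan}, and we claim no novelty for that case. Theorems \ref{main3} and \ref{main5}(i) give the degree of every action of a simple group of type ${\sf A}_1$, ${\sf B}_l$, ${\sf C}_l$, ${\sf D}_{2l}$, ${\sf E}_7$, ${\sf E}_8$, ${\sf F}_4$ or ${\sf G}_2$. For all types we obtain the extremal actions.

\begin{corollary}\label{cor2}
Let $Q$ be a proper closed subgroup of a simple group $G$. Then $\gtd(G:G/Q)=\gtd(G)$ exactly in the following cases:
\begin{enumerate}
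\item[\rm(i)] $G$ is of type ${\sf A}_l$ and $Q$ is conjugate to $P_1$ or $P_l$;
\item[\rm(ii)] $G$ is of type ${\sf E}_8$, ${\sf F}_4$ or ${\sf G}_2$, and $Q$ is parabolic;
\item[\rm(iii)] $Q$ is conjugate to a subgroup in Table $2$;
\item[\rm(iv)] $G$ is of type ${\sf D}_l$, $l\ge5$ is odd, and $Q^0$ is conjugate to the commutator group of $P_{l-1}$ or of $P_l$.
\end{enumerate}
\end{corollary}

\begin{remark}
We do not find the degrees of all imprimitive actions in type ${\sf A}_l$; for flag varieties see \cite{cg}. Nor do we classify the actions of degree exactly $2$ in types ${\sf D}_{2l+1}$ and ${\sf E}_6$, or in case (b) of Theorem \ref{main2}.
\end{remark}

\section{\bf Conventions and notation}

Algebraic groups are reduced and are identified with their groups of $k$-points. Subgroups are closed. Stabilizers, kernels and intersections carry the reduced structure, so orbit maps may be inseparable. A {\it simple} group is a connected noncommutative linear group whose proper normal subgroups are finite. Linear groups $H\subseteq\GL(V)$ are considered up to linear isomorphisms of $V$.

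We write $G^0$, $(G,G)$, $Z_G(\cdot)$, $N_G(\cdot)$ for the identity component, commutator group, centralizer and normalizer. The stabilizer of $x$ is $G_x$, and the fixed point set of $D$ in $X$ is $X^D$. The Grassmannian of $a$-dimensional subspaces of $k^n$ is $\Gr(a,n)$.

In a connected reductive group we fix a maximal torus $T$ and a system of simple roots $\alpha_i$, numbered as in \cite{bourbaki}. The fundamental weights are $\varpi_i$, and the root subgroups are $U_\alpha$. We use without further reference that a connected subgroup containing $T$ is generated by $T$ and the root subgroups it contains, and that its dimension is $\dim T$ plus the number of these root subgroups, \cite[13.20]{borel}.

The quotient of a connected algebraic group by its center is linear, \cite[Theorem 13]{rosenlicht}. In particular, a nonsolvable connected group has a simple quotient, so $\tau(G)$ is defined.

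\section{\bf General properties of the generic transitivity degree}

The first lemma is a variant of \cite[Lemmas 2 and 4]{popov}.

\begin{lemma}\label{basic}
Let $G$ be connected and let $\pi:X\to Y$ be a dominant equivariant morphism of irreducible $G$-varieties.
\begin{enumerate}
\item[\rm(i)] $\gtd(G:X)\le\gtd(G:Y)$, with equality if $\dim X=\dim Y$.
\item[\rm(ii)] Let $G\cdot y$ be open in $Y$ and let $F=\pi^{-1}(y)$ be irreducible. Then $G$ has an open orbit in $X$ if and only if $G_y^0$ has an open orbit in $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A dense orbit in $X^n$ is mapped to a dense orbit in $Y^n$. An orbit lying over a dense orbit in $Y^n$ has dimension at least $n\dim Y$.

(ii) We have $\dim X=\dim Y+\dim F$, and $\dim G\cdot x=\dim Y+\dim G_y^0\cdot x$ for every $x\in F$.
\end{proof}

Thus $\gtd(G)$ is attained on some $G/Q$, and $\gtd(G:G/Q)=\gtd(G:G/Q^0)$. Clearly $\gtd(G)\ge\gtd(G')$ if $G$ maps onto $G'\neq\{e\}$.

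\begin{lemma}\label{additive}
Let $H\subseteq\GL(V)$ be connected and irreducible. Every $H$-stable closed additive subgroup $A\subseteq V$ of positive dimension equals $V$.
\end{lemma}

\begin{proof}
We may assume that $A$ is connected. The group $H$ is reductive; let $N$ be a maximal connected unipotent subgroup of it. Since $A\rtimes N$ is connected and nilpotent, $A^N$ has positive dimension. But $V^N$ is a line, so $V^N\subseteq A$. The sum of the $H$-translates of this line is $V$.
\end{proof}

Part (i) of the next lemma is a case of the Luna--Richardson criterion, see \cite{rich2}.

\begin{lemma}\label{closed}
Let a connected reductive group $H$ act on an irreducible affine variety $Y$, and let $D\subseteq H$ be a torus.
\begin{enumerate}
\item[\rm(i)] If $y\in Y^D$ and $Z_H(D)\cdot y$ is closed, then $H\cdot y$ is closed.
\item[\rm(ii)] If $H$ has an open orbit in $Y$, then it has only one closed orbit. If, moreover, $D$ is a maximal torus of $H$ and $Y^D\ne\varnothing$, then the Weyl group $N_H(D)/D$ is transitive on $Y^D$.
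\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $H\cdot y$ is not closed. By Kempf's theorem \cite[3.4, 3.5]{kempf}, there is a parabolic subgroup containing $H_y$ in which every maximal torus has a one-parameter subgroup $\lambda$ such that $\lim_{s\to0}\lambda(s)\cdot y$ exists and lies outside $H\cdot y$. Taking a maximal torus that contains $D$, we see that $Z_H(D)\cdot y$ is not closed.

(ii) Invariant regular functions separate closed orbits, and here they are constant. If $D$ is maximal, then $Z_H(D)=D$, so by (i) the set $Y^D$ lies in the closed orbit. If $y$ and $h\cdot y$ belong to $Y^D$, then $D$ and $h^{-1}Dh$ are maximal tori of $H_y$. They are conjugate in $H_y$, whence $h\in N_H(D)H_y$.
\end{proof}

For $\theta={\rm id}$ the following lemma is known, see \cite[Lemma 6]{popov} and \cite[Theorem 1.6]{brundan}.

\begin{lemma}\label{reductive}
Let $L$ be a connected reductive group with maximal torus $T$, and let $H$ be a connected reductive subgroup having a maximal torus $D\subseteq T$. Let $\theta$ be an automorphism of $L$ that either is the identity or acts on $T$ by inversion. If $L$ has an open orbit in $L/H\times L/\theta(H)$, then $H=L$.
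\end{lemma}

\begin{proof}
Put $K=\theta(H)$; then $D\subseteq K$. The variety $L/K$ is affine and has an open $H$-orbit. By Lemma \ref{closed}(ii),
\begin{equation}\label{fixed}
(L/K)^D=N_H(D)K/K .
\end{equation}
This finite set is stable under the connected group $Z_L(D)$. Hence $T\subseteq K$, so $T\subseteq H$ and $D=T$. The set of roots of $H$ is symmetric, so $K=H$. Now \eqref{fixed} gives $N_L(T)\subseteq H$. Thus $H$ and $L$ have the same Weyl group. Every reflection in a Weyl group is the reflection in a root, so they have the same roots.
\end{proof}

\begin{proposition}\label{toprim}
Let $G$ be a connected algebraic group, and let $M$ be maximal among its proper connected subgroups. If $M$ is not normal, then $N_G(M)$ is a nonnormal maximal proper subgroup of $G$ with identity component $M$. In particular, if $\gtd(G)\ge2$, then $\gtd(G)$ is attained on a primitive action with nonnormal stabilizer.
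\end{proposition}

\begin{proof}
A proper subgroup containing $M$ has identity component $M$, and so lies in $N_G(M)$. This gives the first claim. Let $\gtd(G)=\gtd(G:G/Q)\ge2$, and choose $M\supseteq Q^0$. By Lemma \ref{basic}, $\gtd(G:G/M)=\gtd(G)$. If $M$ were normal, the orbits in $(G/M)^2$ would have dimension $\dim G/M$ and would not be open. So $M$ is not normal, and we take $G/N_G(M)$.
\end{proof}

\begin{proposition}\label{structure}
Let $Q$ be a nonnormal maximal proper subgroup of a connected algebraic group $G$, and let $G$ act faithfully on $G/Q$. Then $G$ is linear, its center is trivial, and one of the following holds:
\begin{enumerate}
\item[\rm(i)] $G$ is semisimple and $Q^0$ is reductive;
\item[\rm(ii)] $G$ is simple and $Q$ is a maximal parabolic subgroup;
\item[\rm(iii)] conclusion {\rm(b)} of Theorem {\rm\ref{main2}} holds, with $H\ne\{e\}$.
\end{enumerate}
\end{proposition}

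\begin{proof}
By maximality and faithfulness,
\begin{equation}\label{NQ}
NQ=G\quad\text{for every normal subgroup }N\ne\{e\}.
\end{equation}
As $Q$ is not normal, the center of $G$ is therefore trivial, and so $G$ is linear. If $G$ is semisimple, then either $Q^0$ is reductive or $Q$ is parabolic, \cite[30.4]{hum}. In the second case $Q$ contains all simple factors of $G$ but one, so $G$ is simple.

Assume that $G$ is not semisimple. Let $A$ be a nontrivial connected solvable normal subgroup of least dimension. It is commutative. Its maximal torus is normal in $G$, hence central, hence trivial. So $A$ is unipotent. Since $G=AQ$, the centralizer of $A$ in $Q$ is normal in $G$, and is thus trivial. In particular, $A\cap Q=\{e\}$. Therefore $Q\to G/A$ is bijective and $Q$ is connected.

The homomorphisms $A\to\mathbf G_a$ form a nonzero $Q$-submodule of $k[A]$; this device is used in \cite{mcninch}. Take a simple submodule of it, and let $V$ be the dual module. We get a nonzero $Q$-equivariant homomorphism $\varphi:A\to V$. Its kernel is a proper subgroup of $A$ that is normal in $G$. By \eqref{NQ} and $A\cap Q=\{e\}$, the kernel is trivial. By Lemma \ref{additive}, $\varphi$ is bijective. Hence $Q$ maps bijectively onto its image $H\subseteq\GL(V)$, and $H\ne\{e\}$.

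We now have bijective homomorphisms $G\leftarrow A\rtimes Q\to V\rtimes H$. For $p=0$ they are isomorphisms. For $p>0$ the first one is finite and purely inseparable. So the resulting map from $G$ to the matrix group $V\rtimes H$ becomes a morphism after all matrix entries are raised to a suitable power $p^r$. This operation replaces $H$ by another connected irreducible group. Finally, $\gtd(V\rtimes H:V)=1+\gtd(H:V)$ by Lemma \ref{basic}(ii).
\end{proof}

\section{\bf Parabolic subgroups}\label{par}

Let $G$ be a connected semisimple group. Let $P=LU$ be a standard parabolic subgroup, with Levi subgroup $L\supseteq T$ and unipotent radical $U$, and let $P^-=LU^-$ be the opposite one. We need the following known facts, valid for all $p$.

\smallskip

(A) By the Bruhat decomposition, $\gtd(G:G/P)\ge2$. The pair of base points of $G/P\times G/P^-$ has an open orbit and stabilizer $L$, and $U^-$ is $L$-isomorphic to an open subset of $G/P$, \cite[14.21]{borel}. Hence, as in \cite[Proposition 2]{popov}, $G$ has an open orbit in $(G/P)^{d+1}\times G/P^-$ if and only if $\gtd(L:U^-)\ge d$.

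(B) The group $P$ has an open orbit in $U$. This is Richardson's theorem \cite{rich1}; the finiteness of the number of unipotent classes, on which it rests, holds for all $p$ by \cite{lusztig}. Hence $L$ has an open orbit in $U/(U,U)$. By (A), if $U$ is commutative and $P$ is conjugate to $P^-$, then $\gtd(G:G/P)\ge3$. If all roots have the same length, then $U/(U,U)$ is an $L$-module, isomorphic to the sum of the corresponding root spaces, \cite{abs}.

(C) Let $Q$ be a connected subgroup and let $P$ be minimal among the parabolic subgroups containing it. Then the image $H=L\cap QU$ of $Q$ in $L$ lies in no proper parabolic subgroup of $L$. By the Borel--Tits theorem \cite[30.3]{hum}, $H$ is reductive. In particular, Lemma \ref{reductive} shows that $P\ne G$ if $Q\ne G$ and $\gtd(G:G/Q)\ge2$.

(D) An isogeny induces a bijection on connected subgroups. It preserves parabolic subgroups, commutator groups and, by Lemma \ref{basic}(i), the numbers $\gtd(G:G/Q)$.

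\begin{lemma}\label{special}
Let $G$ be simple. In each case of Theorem {\rm\ref{main3}}, $\gtd(G:G/P)$ is at most the value stated there.
\end{lemma}

\begin{proof}
Let $\mathcal G\supset\mathcal P$ be the split models of $G\supset P$ over $\mathbb Z$. The scheme $\mathcal X=(\mathcal G/\mathcal P)^d$ is smooth over $\mathbb Z$ with irreducible fibers, so it is irreducible. The stabilizers form a group scheme of finite type over $\mathcal X$. By Chevalley's semicontinuity theorem along the unit section, the set of points whose stabilizer has dimension at most $\dim G-d\dim G/P$ is open in $\mathcal X$. If $\gtd(G:G/P)\ge d$, this set is nonempty, so it contains the generic point. Then an open orbit exists over an algebraically closed field of characteristic $0$. It remains to apply the theorems of Popov and Devyatov quoted in Remark~\ref{char0}.
\end{proof}

\begin{proposition}\label{minus}
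Let the Weyl group of $G$ contain $-1$. If $\gtd(G:G/Q)\ge2$, then $Q$ is parabolic.
\end{proposition}

\begin{proof}
{\it Step} 1. We may assume that $Q$ is connected. Take $P$ and $H$ as in (C). After conjugation, $P$ is standard and a maximal torus of $Q$ lies in $T$; this torus is also maximal in $H$. Let $\theta$ be the conjugation by a representative of $-1$. Then $\theta(P)=P^-$, $\theta(L)=L$, and $G$ has an open orbit in $G/Q\times G/\theta(Q)$. By (A) and Lemma \ref{basic}(ii), $L$ has an open orbit in
\[
Y:=P/Q\times P^-/\theta(Q).
\]
So $L$ has one in $L/H\times L/\theta(H)$, and Lemma \ref{reductive} gives $H=L$. In particular, $T\subseteq Q$. Since $Q$ is generated by $T$ and root subgroups and maps onto $L$, it contains $L$.

\smallskip

{\it Step} 2. Now $Y$ is a homogeneous space of the unipotent group $U\times U^-$, so it is affine. Its base point $y_0$ is fixed by $L$. By Lemma \ref{closed}(ii), there is no other closed $L$-orbit in $Y$.

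Suppose that some root subgroup $U_\alpha\subseteq U$ does not lie in $Q$. Then $U_\alpha\cap Q$ is finite and $T$-stable, hence trivial. The orbit of $y_0$ under the unipotent group $U_\alpha\times U_{-\alpha}$ is closed in $Y$, and the orbit map is a homeomorphism onto it. Take $e\ne u\in U_\alpha$ and put $y=(u,\theta(u))\cdot y_0\ne y_0$. The torus $T$ acts on the plane $U_\alpha\times U_{-\alpha}$ with weights $\alpha$ and $-\alpha$. So $T\cdot y$ is the image of a hyperbola, and is closed.

The torus $D=(\ker\alpha)^0$ fixes $y$, and $Z_L(D)=T$ because $\pm\alpha$ are not roots of $L$. By Lemma \ref{closed}(i), the orbit $L\cdot y$ is closed, a contradiction. Thus $U\subseteq Q$ and $Q=P$.
\end{proof}

\section{\bf Irreducible linear groups of large dimension}

\begin{lemma}\label{small}
Let $S\subset\GL_n$ be a simple irreducible group with $\dim S\ge2n-1$. Then $S$ is $\SL_n$, or $\Sp_n$ with $n\ge4$, or $\SO_n$ with $n\ge5$ {\rm(}and $n$ even if $p=2${\rm)}, or the image of one of the representations in Table $3$.
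\end{lemma}

\begin{center}
\begin{tabular}{c|c|c|c}
group & $n$ & $\dim S$ & a nonzero invariant form\\
\hline\hline
$\SL_m$ on $\Lambda^2k^m$, $m\ge5$ & $m(m-1)/2$ & $m^2-1$ & Pfaffian, if $m$ is even\\
$\Spin_7$ & $8$ & $21$ & quadratic\\
$\Spin_9$ & $16$ & $36$ & quadratic\\
$\Spin_{10}$ & $16$ & $45$ & \\
$\Spin_{12}$ & $32$ & $66$ & quartic\\
$\mathbf G_2$, $p\ne2$ & $7$ & $14$ & quadratic\\
$\mathbf G_2\subset\Sp_6$, $p=2$ & $6$ & $14$ & \\
$\mathbf F_4$ & $26$ ($25$ if $p=3$) & $52$ & quadratic\\
$\mathbf E_6$ & $27$ & $78$ & cubic\\
$\mathbf E_7$ & $56$ & $133$ & quartic
\end{tabular}
\vskip 2mm
Table 3
\vskip 2mm
\end{center}

\begin{proof}
Every nontrivial module of the simply connected cover of $S$ has dimension greater than $\sqrt{\dim S}$, while $n\le\dim S$. By Steinberg's tensor product theorem, $k^n$ is therefore a Frobenius twist of a module with restricted highest weight. Composing a representation with an isogeny, in particular with a Frobenius map, a graph automorphism or a special isogeny, does not change its image. The list is now read off from L\"ubeck's lists of restricted simple modules of small dimension \cite{lubeck}, which include all those of dimension at most $(\dim S+1)/2$.
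\end{proof}

The forms in the last column are classical. For $p>0$ one takes the reductions of the primitive integral invariants; for $\mathbf F_4$ and $p=3$ the form descends to the $25$-dimensional quotient. Note that
\begin{equation}\label{3n}
n\ge6\quad\text{and}\quad\dim S+1<3n\quad\text{for every entry of Table 3.}
\end{equation}

\begin{lemma}\label{large}
Let $n\ge5$. A connected irreducible subgroup $H\subseteq\GL_n$ that does not contain $\SL_n$ has dimension at most $1+n(n+1)/2$.
\end{lemma}

\begin{proof}
The center of $H$ consists of scalars. If $(H,H)$ is simple, apply Lemma \ref{small} and \eqref{3n}. Otherwise $H$ lies in the image of $\GL_a\times\GL_b$, where $n=ab$ and $a,b\le n/2$. Then $\dim H<a^2+b^2\le n^2/2$.
\end{proof}

In Sections \ref{secA}--\ref{secE} we construct the open orbits required by Theorem \ref{main3}, and we treat the nonparabolic subgroups in types ${\sf D}_l$ and ${\sf E}_6$.

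\section{\bf\boldmath $\gtd(G:G/P_i)$ for $G$ of type ${\sf A}_l$}\label{secA}

The following proof is {\sc Schofield}'s reflection argument from \cite{popov}, written so as to make clear that it does not depend on $p$.

\begin{proposition}\label{typeA}
If $0<a<n$ and $da(n-a)<n^2$, then $\GL_n$, and hence $\SL_n$, has an open orbit in $\Gr(a,n)^d$.
\end{proposition}

\begin{proof}
We use induction on $n$. By duality, we may assume that $2a\le n$. If $da\le n$, then $d$ general subspaces are independent and the claim is clear. Otherwise put $n'=da-n>0$. As $dan/2\le da(n-a)<n^2$, we have $n'<n$.

Passing to the column spaces of $d$ blocks of width $a$, we see that the claim is equivalent to the existence of an open $\GL_n\times\GL_a^d$-orbit in $\Mat_{n\times da}$. Passing to row spaces, we see that this is equivalent to the existence of an open $\GL_a^d$-orbit in $\Gr(n,da)$. By duality, the last condition is unchanged when $n$ is replaced by $n'$. So it suffices to find an open $\GL_{n'}\times\GL_a^d$-orbit in $\Mat_{n'\times da}$.

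If $n'\le a$, the matrices all of whose blocks have rank $n'$ form such an orbit. If $n'>a$, the induction hypothesis applies, because
\[
n'^2-da(n'-a)=da^2-nn'=n^2-da(n-a)>0.\qedhere
\]
\end{proof}

\section{\bf\boldmath $\gtd(G:G/P_i)$ for $G$ of types ${\sf B}_l$, ${\sf C}_l$, ${\sf E}_7$}

\begin{proposition}\label{typeBC}
We have $\gtd(G:G/P_i)\ge3$ if $G$ is of type ${\sf B}_l$ or ${\sf C}_l$, $l\ge2$, and $i=1,l$, and also if $G$ is of type ${\sf E}_7$ and $i=7$.
\end{proposition}

\begin{proof}
Here every $P$ is conjugate to $P^-$. The cases $({\sf B}_l,P_1)$, $({\sf C}_l,P_l)$, $({\sf E}_7,P_7)$ follow from (B), since $U$ is commutative.

Consider $({\sf C}_l,P_1)$. In a symplectic space $(E,\omega)$, three independent and pairwise nonorthogonal lines are spanned by vectors satisfying $\omega(v_1,v_2)=\omega(v_2,v_3)=\omega(v_3,v_1)=1$. By Witt's theorem, these triples of lines form one orbit.

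Consider $({\sf B}_l,P_l)$. If $p=2$, the special isogeny and (D) reduce this case to $({\sf C}_l,P_l)$. Let $p\ne2$ and $G=\SO_{2l+1}$. Then $(u-1)^3=0$ for $u\in U^-$, and $u\mapsto(u-1)-(u-1)^2/2$ is an $L$-isomorphism of the variety $U^-$ onto its Lie algebra. The latter is $\Lambda^2E\oplus E$, where $L=\GL(E)$ and $\dim E=l$. The bivectors of maximal rank form an open orbit in $\Lambda^2E$; let $\xi$ be one of them. If $l$ is even, $L_\xi=\Sp(E)$ is transitive on $E\setminus\{0\}$. If $l$ is odd, then $\xi\in\Lambda^2E'$ for a hyperplane $E'$, and the pointwise stabilizer of $E'$ is transitive on $E\setminus E'$. So $L$ has an open orbit in $U^-$, and (A) applies.
\end{proof}

\section{\bf\boldmath $\gtd(G:G/Q)$ for $G$ of type ${\sf D}_l$, $l\ge4$}

\begin{proposition}\label{typeD}
Let $G$ be simple of type ${\sf D}_l$, $l\ge4$.
\begin{enumerate}
\item[\rm(i)] $\gtd(G:G/P)\ge3$ for the subgroups $P$ in Table $2$.
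\item[\rm(ii)] Let $l$ be odd and let $Q$ be a connected nonparabolic subgroup. Then $\gtd(G:G/Q)\ge3$ if and only if $Q$ is conjugate to $(P_{l-1},P_{l-1})$ or $(P_l,P_l)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (D), we may take $G=\SO(V)$, the identity component of the isometry group of a nondegenerate quadratic form on a $2l$-dimensional space $V$. A graph automorphism interchanges the indices $l-1$ and $l$, so it is enough to treat one of them. Recall that two maximal totally singular subspaces belong to the same family if and only if the dimension of their intersection has the parity of $l$. Each family has dimension $l(l-1)/2$, and so
\begin{equation}\label{dimD}
\dim G-3\dim G/P_l=l(l+1)/2 .
\end{equation}

{\it Step} 1. Let $Q$ be a subgroup of $P_1$. The group $P_1$ is conjugate to $P_1^-$. Its Levi subgroup is $\Gm\times\SO(E)$ with $\dim E=2l-2$, and it acts on $U^-\simeq E$ in the natural way. A nonsingular vector $v\in E$ has an open orbit. The identity component of its stabilizer is $S\simeq\SO(v^\perp)$, of type ${\sf B}_{l-2}$. By (A), $S$ is the identity component of the stabilizer of a triple $(x_1,x_2,x_3)$ in the open orbit in $(G/P_1)^3$, with $x_1$ the base point.

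Let $F_j$ be the fiber of $G/Q\to G/P_1$ over $x_j$. The open orbit is stable under permutations of the factors. Hence some $g\in G$ permutes the three points and sends $x_1$ to $x_j$. It normalizes $S$. All automorphisms of the algebraic group $S$ are inner, so after multiplying $g$ by an element of $S$ we may assume that $g$ centralizes $S$. Thus each $F_j$ is $S$-isomorphic to $F_1=P_1/Q$, and Lemma \ref{basic}(ii) gives
\begin{equation}\label{DB}
\gtd(G:G/Q)\ge3\iff\gtd(S:P_1/Q)\ge3 .
\end{equation}

If these conditions hold, then the open $S$-orbit in $P_1/Q$ is complete by Proposition \ref{minus}. So $P_1/Q$ is complete. We have shown:
\begin{equation}\label{inP1}
\text{if $Q\subseteq P_1$ and $\gtd(G:G/Q)\ge3$, then $Q$ is parabolic.}
\end{equation}

For $Q=P_{1,l}$, the variety $P_1/Q$ is one of the two families of maximal totally singular subspaces $W\subset E$. The map $W\mapsto W\cap v^\perp$ is an $S$-equivariant bijective morphism from it onto the variety of maximal totally singular subspaces of $v^\perp$. By Proposition \ref{typeBC} and \eqref{DB}, $\gtd(G:G/P_{1,l})\ge3$. By Lemma \ref{basic}(i), this proves (i) for all $P$ other than $P_{l-1,l}$.

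\smallskip

{\it Step} 2. Let $(E,\omega)$ be a symplectic space. Endow $E\oplus E$ with the quadratic form $(x,y)\mapsto\omega(x,y)$. The subspaces
\[
E_1=E\oplus0,\qquad E_2=0\oplus E,\qquad E_3=\{(x,x)\mid x\in E\}
\]
are maximal totally singular, and any two of them meet in $0$. Their common stabilizer in the orthogonal group is $\Sp(E)$, acting diagonally.

Let $l$ be even and take $V=E\oplus E$. Then we may regard $(E_1,E_2,E_3)$ as a point of $(G/P_l)^3$, and its orbit is open by \eqref{dimD}. The fiber of $G/P_{l-1,l}\to G/P_l$ over $E_j$ is the variety of hyperplanes of $E_j$, which is $\Sp(E)$-isomorphic to $\mathbf P(E)$. Proposition \ref{typeBC} and Lemma \ref{basic}(ii) give $\gtd(G:G/P_{l-1,l})\ge3$. This completes the proof of (i).

\smallskip

{\it Step} 3. From now on $l$ is odd. As in \cite{dev}, we split off a six-dimensional subspace. Write $V=(F\oplus F')\perp(E\oplus E)$, where $\dim E=l-3$, and $F$, $F'$ are totally singular with dual bases $f_1,f_2,f_3$ and $f'_1,f'_2,f'_3$. Put
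\[
W_j=\langle f'_j\rangle\oplus\langle f_i\mid i\ne j\rangle\oplus E_j,\qquad j=1,2,3 .
\]
These are maximal totally singular subspaces whose pairwise intersections are the lines $\langle f_i\rangle$. So they lie in one family, say $G/P_l$.

Let $R$ be their common stabilizer. It preserves each $\langle f_i\rangle$, and it preserves each $E_j$ in $F^\perp/F=E\oplus E$. This gives a homomorphism $R\to\Gm^3\times\Sp(E)$. An element $g$ of its kernel is determined by the three vectors
\[
gf'_j=f'_j+e_j+\textstyle\sum_{i\ne j}b_{ij}f_i,\qquad e_j\in E_j,\ b_{ij}\in k .
\]
They are pairwise orthogonal, so the $e_j$ determine the three sums $b_{ij}+b_{ji}$. Hence
\[
\dim R\le3+\tfrac12(l-3)(l-2)+3(l-3)+3=l(l+1)/2,
\]
and the orbit of $(W_1,W_2,W_3)$ is open by \eqref{dimD}.

The group $R$ contains the torus $f_i\mapsto s_if_i$, $f'_i\mapsto s_i^{-1}f'_i$, acting trivially on $E\oplus E$. Its determinants on $W_1$, $W_2$, $W_3$ are the independent characters $s_1s_2s_3s_j^{-2}$, $j=1,2,3$. Now $(P_l,P_l)$ is the kernel of the determinant of $P_l$ on the subspace it stabilizes. So this torus is transitive on the product of the three fibers of $G/(P_l,P_l)\to G/P_l$ over the $W_j$. Therefore $\gtd(G:G/(P_l,P_l))\ge3$.

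\smallskip

{\it Step} 4. Conversely, let $Q$ be connected and nonparabolic with $\gtd(G:G/Q)\ge3$. Take $P$ and $H$ as in (C). Then $P$ is proper, and by Lemma \ref{special} it is conjugate to a subgroup in Table 2. By \eqref{inP1}, we may assume that $P=P_l$. Then $L=\GL_l$, $U=\Lambda^2k^l$, and $H$ is an irreducible subgroup of $L$.

Put $c=\dim P/Q$. By \eqref{dimD}, $c\le l(l+1)/6$. As $l\ge5$,
\[
\dim H\ge l^2-c>1+l(l+1)/2 ,
\]
so $H\supseteq\SL_l$ by Lemma \ref{large}. The group $Q\cap U$ is $H$-stable, because $U$ is commutative. Its dimension is at least $l(l-1)/2-c>0$. By Lemma \ref{additive}, $U\subseteq Q$. Thus $Q\supseteq(P,P)$, and $Q=(P,P)$ since $Q\ne P$.
\end{proof}

\section{\bf\boldmath $\gtd(G:G/Q)$ for $G$ of type ${\sf E}_6$}\label{secE}

\begin{proposition}\label{typeE}
Let $G$ be simple of type ${\sf E}_6$.
\begin{enumerate}
\item[\rm(i)] $\gtd(G:G/P_i)\ge4$ for $i=1,6$.
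\item[\rm(ii)] $\gtd(\Gm\cdot\Spin_{10}:k^{16})\ge2$.
\item[\rm(iii)] If $\gtd(G:G/Q)\ge3$, then $Q$ is parabolic.
\end{enumerate}
\end{proposition}

\begin{proof}
A graph automorphism interchanges $P_1$ and $P_6$. Put $P=P_1=LU$. Then $(L,L)$ is of type ${\sf D}_5$, $\dim L=46$, and $U$, $U^-$ are the half-spin modules, of dimension $16$. Let $M$ be the Levi subgroup of $P_{1,6}$. Then $(M,M)$ is of type ${\sf D}_4$ and $\dim M=30$.

\smallskip

{\it Step} 1. Let $V_{a,b}$ be the sum of the root spaces for the roots having coefficients $a$ and $b$ at $\alpha_1$ and $\alpha_6$. The nonzero pairs $(a,b)$ that occur are $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$. For each of them $V_{a,b}$ is a simple $8$-dimensional $(M,M)$-module whose weights form one orbit of the Weyl group. The Weyl group of type ${\sf D}_4$ contains $-1$, so $V_{a,b}\simeq V_{-a,-b}$ as $(M,M)$-modules.

The center of $M$ acts on the two summands of $V_{\pm1,0}\oplus V_{0,\pm1}$ by independent scalars. Hence $M$ induces the same linear group on this sum for all four choices of signs. By (B), applied to $P_{1,6}$, there is an open $M$-orbit in $V_{1,0}\oplus V_{0,1}$. So there is one for every choice of signs.

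\smallskip

{\it Step} 2. For a weight $\mu$, let $P(\mu)$ be the parabolic subgroup generated by $T$ and the $U_\alpha$ with $(\alpha,\mu)\ge0$. The weights
\[
\mu_1=\varpi_1,\qquad\mu_2=\varpi_6-\varpi_1,\qquad\mu_3=-\varpi_6
\]
lie in one orbit of the Weyl group. So $P(\mu_j)$ is the stabilizer of a point $x_j\in G/P$, and $x_1$ is the base point. Since $\mu_1+\mu_2+\mu_3=0$, the roots common to the three groups $P(\mu_j)$ are those orthogonal to $\varpi_1$ and $\varpi_6$. Thus the stabilizer of $(x_1,x_2,x_3)$ has identity component $M$. The orbit of this triple is open, as $78-30=3\cdot16$.

The unipotent radicals of $P(-\mu_2)$ and $P(\mu_2)$ are the $M$-modules $V_{1,0}\oplus V_{0,-1}$ and $V_{-1,0}\oplus V_{0,1}$. By (A), they are $M$-isomorphic to open subsets of $G/P$ and $G/P^-$ respectively. By Step 1 and Lemma \ref{basic}(ii), $G$ has open orbits in $(G/P)^4$ and in $(G/P)^3\times G/P^-$. The first fact gives (i). By (A), the second gives $\gtd(L:U^-)\ge2$, which is (ii).

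\smallskip

{\it Step} 3. Let $Q\ne G$ be connected with $\gtd(G:G/Q)\ge3$. By (C) and Lemma \ref{special}, we may assume that $P=P_1$ is minimal among the parabolic subgroups containing $Q$. Let $H$ be the reductive image of $Q$ in $L$. We may assume that a maximal torus $D$ of $H$ lies in $T$. Since $\dim G/Q\le26$, we have $\dim P/Q\le10$ and $\dim H\ge36$.

By Lemma \ref{basic}(ii), $M$ has an open orbit in the product of the fibers of $G/Q\to G/P$ over $x_1,x_2,x_3$. So it has one in $P/Q$, and one in $L/H$. Equivalently, $H$ has an open orbit in the affine variety $L/M$. By Lemma \ref{closed}(ii), the Weyl group of $H$ is transitive on $(L/M)^D$. This finite set is $T$-stable, so it equals $(L/M)^T$. The latter has $1920/192=10$ points, the index of the Weyl group of $M$ in that of $L$. Hence $5$ divides the order of the Weyl group of $H$.

The group $(H,H)\subseteq(L,L)$ has rank at most $5$ and dimension at most $45$. It therefore has a simple factor of type ${\sf A}_4$, ${\sf A}_5$ or ${\sf D}_5$. In the first case $\dim H\le24+3+1<36$, which is impossible. In the second case $(H,H)$ has maximal rank in $(L,L)$, so its Weyl group, of order $720$, embeds in a group of order $1920$. This is impossible too. Thus $H\supseteq(L,L)$.

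As $\dim(Q\cap U)\ge16-10>0$, Lemma \ref{additive} gives $U\subseteq Q$. So $Q=P$ or $Q=(P,P)$. In the second case the three fibers are one-dimensional and $(M,M)$ acts trivially on them. But the two-dimensional torus $M/(M,M)$ cannot have an open orbit in their product. Hence $Q=P$, which proves (iii).
\end{proof}

\section{\bf\boldmath $\gtd(H:V)$ for irreducible linear groups $H$}\label{secH}

We first check that castling \cite[\S2]{sk} works for all $p$.

\begin{lemma}\label{castling}
Let $K\subseteq\GL(W)$ be connected and irreducible, and let $w=\dim W$.
\begin{enumerate}
\item[\rm(i)] If $n>tw$, then $K[n]$ is generically $t$-transitive on $k^n\otimes W$. If $n=tw$, this is so if and only if $K$ contains the scalars.
\item[\rm(ii)] If $0<n<tw$, then $K[n]$ is generically $t$-transitive if and only if $K[tw-n]$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
Either $K$ contains the scalars, or $K$ is semisimple (possibly trivial). Identify $(k^n\otimes W)^t$ with the space of $n$-tuples of vectors of $W^t$.

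(i) For $n>tw$, the group $\SL_n$ is transitive on the tuples that span $W^t$. For $n=tw$, the group $\GL_n$ is transitive on bases, while the determinant is an invariant if $K$ is semisimple.

(ii) The $\SL_n$-orbits of independent tuples are the fibers of the exterior product map onto the cone of nonzero decomposable elements of $\Lambda^n(W^t)$. So $K[n]$ is generically $t$-transitive if and only if $K$ has an open orbit in this cone. The standard isomorphism $\Lambda^n(W^t)\simeq\Lambda^{tw-n}((W^*)^t)$ preserves decomposability and is $K$-equivariant up to a character. If $K$ is semisimple, the character is trivial. If $K$ contains the scalars, the orbits in both cones are stable under dilations. In both cases orbits correspond to orbits. Finally, $W^*$ is the twist of $W$ by an automorphism of $K$ that inverts a maximal torus, so $K$ induces the same linear group on $W^*$ and on $W$.
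\end{proof}

\begin{proposition}\label{examples}
For each group $H\subseteq\GL(V)$ in Theorem {\rm\ref{main4}(b)}, $\gtd(H:V)=2$.
\end{proposition}

\begin{proof}
{\it Step} 1. For $\Gm\cdot\Sp_n$ and $\Gm\cdot\mathbf G_2$, the function $\omega(v_1,v_2)/\omega(v_1,v_3)$, with $\omega$ the symplectic form, is a nonconstant invariant on $V^3$. For the other groups $\dim H<3\dim V$ by \eqref{3n}. So $\gtd(H:V)\le2$. For $\Gm\cdot\Sp_n$, the pairs with $\omega(v_1,v_2)\ne0$ form one orbit. The group $\Gm\cdot\Spin_{10}$ is covered by Proposition \ref{typeE}(ii).

\smallskip

{\it Step} 2. Let $m=2h+1$ and $k^m=X\oplus Y$, with bases $x_1,\dots,x_h$ and $y_0,\dots,y_h$. Put
\[
\textstyle\xi=\sum_{i=1}^hx_i\wedge y_{i-1},\qquad\eta=\sum_{i=1}^hx_i\wedge y_i .
\]
The annihilator of $(\xi,\eta)$ in $\mathfrak{gl}_m$ is the sum of its intersections with $\mathfrak{gl}(X)\oplus\mathfrak{gl}(Y)$, ${\rm Hom}(Y,X)$ and ${\rm Hom}(X,Y)$. Indeed, these three spaces send $\xi$ and $\eta$ into $X\wedge Y$, $\Lambda^2X$ and $\Lambda^2Y$ respectively.

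In the first intersection, the component $(b_{ij})_{0\le i,j\le h}\in\mathfrak{gl}(Y)$ determines the other component. It satisfies $b_{ij}=b_{i-1,j-1}$ and $b_{0j}=b_{h,j-1}=0$ for $1\le i,j\le h$, so it is scalar. An element $y_j\mapsto\sum_ic_{ij}x_i$ of the second intersection satisfies
\begin{equation}\label{hankel}
c_{ij}=c_{ji},\qquad c_{i,j-1}=c_{j,i-1}\qquad(1\le i,j\le h).
\end{equation}
Hence $c_{ij}$ depends only on $i+j\in\{1,\dots,2h\}$. An element $x_i\mapsto\sum_jc_{ij}y_j$ of the third intersection satisfies \eqref{hankel} and also $c_{i0}=c_{ih}=0$ for all $i$, so it is zero.

Thus the stabilizer of $(\xi,\eta)$ in $\GL_m$ has dimension at most $1+2h=m^2-2\dim\Lambda^2k^m$, and the $\GL_m$-orbit is open. The operator equal to $s$ on $X$ and to $s^{-1}$ on $Y$ fixes $\xi$ and $\eta$ and has determinant $s^{-1}$. So this orbit is also an $\SL_m$-orbit.

\smallskip

{\it Step} 3. Let $p=2$ and $H=\Gm\cdot\mathbf G_2$. The weights of $V$ are the six short roots. Fix a short root $\beta$, and let $E\subset V$ be the plane with weights $\pm\beta$. Its stabilizer $R$ in $\mathbf G_2$ contains $T$ and a representative of $-1$. If $U_\alpha\subseteq R$, then also $U_{-\alpha}\subseteq R$, so the reflection in $\alpha$ preserves $\{\pm\beta\}$. Hence $\alpha=\pm\beta$ or $\alpha\perp\beta$. There are four such roots, so $\dim R\le6$.

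As $\dim\Gr(2,6)=8=14-6$, the orbit of $E$ is open and $\dim R=6$. In particular, $R$ contains $U_{\pm\beta}$. The rank one subgroup they generate acts nontrivially on $E$, so it induces $\SL(E)$. Therefore the stabilizer of $E$ in $H$ is transitive on the bases of $E$, and $H$ has an open orbit in $V^2$.
\end{proof}

Let now $H\subseteq\GL(V)$ be any connected irreducible group with $\dim V\ge2$, and let $S_1,\dots,S_r$ be its simple factors. Then $V=V_1\otimes\dots\otimes V_r$, where $S_i$ is an irreducible subgroup of $\GL(V_i)$. Put $n_i=\dim V_i\ge2$, and number the factors so that $n:=n_1$ is the largest of the $n_i$. Put $W=V_2\otimes\dots\otimes V_r$ and $w=\dim W$; if $r=1$, then $W=k$.

\begin{proposition}\label{linear}
If $\gtd(H:V)\ge t\ge2$, then one of the following holds:
\begin{enumerate}
\item[\rm(i)] $S_1=\SL(V_1)$ and $(t-1)w<n$;
\item[\rm(ii)] $t=2$ and $H$ is one of the groups in Theorem {\rm\ref{main4}(b)}.
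\end{enumerate}
\end{proposition}

\begin{proof}
{\it Step} 1. Let $r\ge2$. For $i\ge2$ we have $n_i\le\min(n,w)$, and also $\sum_{i\ge2}n_i\le w$. Hence
\begin{equation}\label{count}
tnw\le\dim H\le\dim S_1+\textstyle\sum_{i\ge2}n_i^2\le\dim S_1+w\min(n,w).
\end{equation}
Since $\dim S_1<n^2$, this gives $(t-1)w<n$. In particular, $2\le w<n$, and \eqref{count} yields
\[
\dim S_1\ge w(2n-w)\ge4n-4 .
\]
By Lemma \ref{small} and \eqref{3n}, either $S_1=\SL(V_1)$, in which case (i) holds, or $S_1$ is $\Sp_n$ or $\SO_n$.

In the latter case $S_1$ preserves a nondegenerate bilinear form $b$ on $V_1$. For $v_1,v_2\in V={\rm Hom}(W^*,V_1)$, let $C$ be the matrix of the bilinear form $(x,y)\mapsto b(v_1x,v_2y)$ on $W^*$. Every $w\times w$ matrix arises in this way, as $w<n$. The group $H$ transforms $C$ by $C\mapsto gCg^\top$ with $g\in\GL_w$. So ${\rm tr}(C^{-1}C^\top)$ is a rational $H$-invariant on $V^2$. It is nonconstant: on the identity matrix with an additional entry $s$ in position $(1,2)$ it takes the value $w-s^2$. This contradicts $t\ge2$.

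\smallskip

{\it Step} 2. Let $r=1$. Then $H$ is $S_1$ or $\Gm\cdot S_1$, and $tn\le\dim S_1+1$. If $S_1=\SL_n$, then $t\le n$, which is (i). Otherwise we apply Lemma \ref{small}. If $S_1$ has a nonconstant invariant form $f$ on $V$, then $f(v_1)/f(v_2)$ is a nonconstant $H$-invariant on $V^2$, which is impossible. This leaves $\Sp_n$, the image of $\SL_m$ on $\Lambda^2k^m$ with $m$ odd, $\Spin_{10}$, and $\mathbf G_2$ with $p=2$. By Proposition \ref{examples}, $t=2$.

It remains to see that $H$ contains the scalars in the cases $\Sp_n$, $\mathbf G_2$, $\Spin_{10}$. In the first two, $\omega(v_1,v_2)$ is a nonconstant $S_1$-invariant. In the third, the ten quadrics defining the cone of pure spinors give a nonzero equivariant quadratic map $\gamma:V\to k^{10}$. Its image spans the simple module $k^{10}$. So the scalar product of $\gamma(v_1)$ and $\gamma(v_2)$ is a nonconstant $S_1$-invariant.
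\end{proof}

\section{\bf Proofs of Theorems \ref{main1}--\ref{main5}}

\begin{proof}[Proof of Theorem {\rm\ref{main2}}]
The subgroup $Q$ is not normal, since otherwise the orbits in $(G/Q)^2$ would have dimension $\dim G/Q$. Apply Proposition \ref{structure}. Its case (i) is excluded by Lemma \ref{reductive}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main3}}]
The upper bounds are Lemma \ref{special}. The lower bounds are given by (A) of Section \ref{par} and Propositions \ref{typeA}, \ref{typeBC}, \ref{typeD}(i), \ref{typeE}(i).
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main4}}]
Sufficiency follows from Lemma \ref{castling} and Proposition \ref{examples}. We prove necessity by induction on $\dim V$. Note that $\dim V\ge2$, because $t\dim V\le\dim H$. In case (ii) of Proposition \ref{linear} there is nothing to prove. In case (i), $H=K[n]$ for a connected irreducible $K\subseteq\GL(W)$, and $n>(t-1)w\ge tw/2$. If $n\ge tw$, then $H$ is in list (a) by Lemma \ref{castling}(i). If $n<tw$, then $K[tw-n]$ is generically $t$-transitive by Lemma \ref{castling}(ii), and it acts on a space of smaller dimension.
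\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main5}}]
Part (i) is Proposition \ref{minus}. Outside type ${\sf A}$, the only simple groups whose Weyl group does not contain $-1$ are those of types ${\sf D}_l$, $l$ odd, and ${\sf E}_6$. For them apply Propositions \ref{typeD}(ii) and \ref{typeE}(iii) to $Q^0$. In the exceptional case the degree is at most $\gtd(G:G/P_l)=3$ by Lemma \ref{basic}(i).
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main1}}]
The action by left translations shows that $\gtd(G)\ge1$. If $\gtd(G)\ge2$, then by Proposition \ref{toprim} this value is attained on a faithful primitive action of a nontrivial quotient $\overline G$ of $G$. Proposition \ref{structure} and Theorem \ref{main2} apply to that action.

\smallskip

{\it Step} 1. The center of $\overline G$ is trivial, which is impossible for nilpotent $G$. This proves (i).

\smallskip

{\it Step} 2. Let $G$ be solvable. For a quotient of $G$, only case (iii) of Proposition \ref{structure} can occur. Then $\dim V=1$ by the Lie--Kolchin theorem, so $H=\Gm$ and the action has degree exactly $2$. In particular, $\gtd(G)\le2$.

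Assume that $G$ is not nilpotent. Its quotient by the center is linear and not nilpotent, so to prove $\gtd(G)\ge2$ we may assume that $G$ is linear. A Cartan subgroup $C$ of $G$ is connected and nilpotent, hence proper. Let $M\supseteq C$ be maximal among the proper connected subgroups. The union of the conjugates of $C$ is dense in $G$, so $M$ is not normal. By Proposition \ref{toprim}, Proposition \ref{structure} applies to the group induced by $G$ on $G/N_G(M)$. As we have just seen, this action has degree $2$. This proves (ii).

\smallskip

{\it Step} 3. Let $G$ be nonsolvable. By Theorem \ref{main3},
\begin{equation}\label{tau}
\tau(S)=\max_i\gtd(S:S/P_i)\quad\text{for every simple group $S$}.
\end{equation}
(In type ${\sf A}_l$ the maximum is attained for $i=1$ and equals $l+2$.) Hence $\gtd(G)\ge\tau(G)\ge2$. If $p=2$ and $G$ maps onto $\Gamma$, then also $\gtd(G)\ge\gtd(\Gamma:k^6)=3$, by Proposition \ref{examples}.

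It remains to show that $\gtd(G)>\tau(G)$ forces the exceptional case, with $\gtd(G)=3$. By \eqref{tau}, the action of $\overline G$ is then of type (b) in Theorem \ref{main2}. So $G$ maps onto a group $V\rtimes H$, and
\[
t:=\gtd(H:V)=\gtd(G)-1\ge\tau(G)\ge2 .
\]
In the notation of Section \ref{secH}, $S_1$ is isogenous to a simple quotient of $G$. Hence $\tau(S_1)\le\tau(G)\le t$.

In case (i) of Proposition \ref{linear} we would have $t\le n$ and $\tau(S_1)=n+1$, a contradiction. So $t=2$, $\tau(S_1)=\tau(G)=2$, and $H$ is in list (b) of Theorem \ref{main4}. The only group in that list with $\tau(S_1)=2$ is $\Gm\cdot\mathbf G_2$, with $p=2$. Thus $V\rtimes H=\Gamma$ and $\gtd(G)=3$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Corollaries {\rm\ref{cor1}} and {\rm\ref{cor2}}]
Corollary \ref{cor1} follows from Theorem \ref{main1} and \eqref{tau}, since $\tau(G)=\tau(G/R)$ and every parabolic subgroup contains $R$. Outside type ${\sf A}$, Corollary \ref{cor2} follows from Theorems \ref{main1}, \ref{main3} and \ref{main5}.

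Let $G$ be of type ${\sf A}_l$ and let $\gtd(G:G/Q)=l+2$. As $\dim G=l(l+2)$, we have $\dim G/Q\le l$. By (C) of Section \ref{par}, $Q^0$ lies in a proper parabolic subgroup $P$. But $\dim G/P\ge l$, with equality only if $P$ is conjugate to $P_1$ or $P_l$. Hence $P$ is such a subgroup, $Q^0=P$, and $Q\subseteq N_G(P)=P$. The converse is contained in Theorem \ref{main3}(i).
\end{proof}

\begin{thebibliography}{XXXx}

\bibitem[ABS]{abs} {\sc H.~Azad, M.~Barry, G.~Seitz}, \emph{On the structure of parabolic subgroups}, Comm. Algebra {\bf 18} (1990), 551--562.

\bibitem[BB]{bb} {\sc A.~Berkman, A.~Borovik}, \emph{Groups of finite Morley rank with a generically multiply transitive action on an abelian group}, arXiv:2107.09997.

\bibitem[Bor]{borel} {\sc A.~Borel}, \emph{Linear Algebraic Groups}, 2nd ed., Graduate Texts in Math., Vol.~126, Springer-Verlag, 1991.

\bibitem[BD]{bd} {\sc A.~Borovik, A.~Deloro}, \emph{Binding groups, permutation groups and modules of finite Morley rank}, arXiv:1909.02813.

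\bibitem[Bou]{bourbaki} {\sc N.~Bourbaki}, \emph{Groupes et alg\`ebres de Lie}, Chap. IV--VI, Hermann, Paris, 1968.

\bibitem[Br]{brundan} {\sc J.~Brundan}, \emph{Double coset density in classical algebraic groups}, Trans. Amer. Math. Soc. {\bf 352} (2000), 1405--1436.

\bibitem[CG]{cg} {\sc I.~Coskun, A.~G\"und\"uz}, \emph{$\mathbb P GL$ orbits on products of flag varieties}, arXiv:2412.04870.

\bibitem[De]{dev} {\sc R.~Devyatov}, \emph{Generically transitive actions on multiple flag varieties}, Int. Math. Res. Not. (2014), no.~11, 2972--2989; arXiv:1007.1353.

\bibitem[FM]{fm} {\sc J.~Freitag, R.~Moosa}, \emph{Bounding nonminimality and a conjecture of Borovik--Cherlin}, J. Eur. Math. Soc. {\bf 27} (2025), 589--613.

\bibitem[Hu]{hum} {\sc J.~E.~Humphreys}, \emph{Linear Algebraic Groups}, Springer-Verlag, 1975.

\bibitem[KR]{kr} {\sc U.~Karhum\"aki, N.~Ramsey}, \emph{The Borovik--Cherlin conjecture holds in ACF}, arXiv:2609.02198.

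\bibitem[Ke]{kempf} {\sc G.~Kempf}, \emph{Instability in invariant theory}, Ann. of Math. {\bf 108} (1978), 299--316.

\bibitem[Ki]{kimura} {\sc T.~Kimura}, \emph{A classification of prehomogeneous vector spaces of simple algebraic groups with scalar multiplications}, J. Algebra {\bf 83} (1983), 72--100.

\bibitem[Kn]{knop} {\sc F.~Knop}, \emph{Mehrfach transitive Operationen algebraischer Gruppen}, Arch. Math. {\bf 41} (1983), 438--446.

\bibitem[LSS]{lss} {\sc M.~W.~Liebeck, J.~Saxl, G.~M.~Seitz}, \emph{Factorizations of simple algebraic groups}, Trans. Amer. Math. Soc. {\bf 348} (1996), 799--822.

\bibitem[L\"ub]{lubeck} {\sc F.~L\"ubeck}, \emph{Small degree representations of finite Chevalley groups in defining characteristic}, LMS J. Comput. Math. {\bf 4} (2001), 135--169.

\bibitem[Lus]{lusztig} {\sc G.~Lusztig}, \emph{On the finiteness of the number of unipotent classes}, Invent. Math. {\bf 34} (1976), 201--213.

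\bibitem[MP]{mp} {\sc D.~Macpherson, A.~Pillay}, \emph{Primitive permutation groups of finite Morley rank}, Proc. London Math. Soc. {\bf 70} (1995), 481--504.

\bibitem[Mc]{mcninch} {\sc G.~McNinch}, \emph{Linearity for actions on vector groups}, J. Algebra {\bf 397} (2014), 666--688.

\bibitem[Pa]{pan} {\sc D.~I.~Panyushev}, \emph{Reductive group actions on affine varieties and their doubling}, Ann. Inst. Fourier {\bf 45} (1995), 929--950.

\bibitem[Po]{popov} {\sc V.~L.~Popov}, \emph{Generically multiple transitive algebraic group actions}, in: Algebraic Groups and Homogeneous Spaces, Tata Inst. Fund. Res. Stud. Math., Mumbai, 2007, 481--523; arXiv:math/0409024.

\bibitem[Ri${}_1$]{rich1} {\sc R.~W.~Richardson}, \emph{Conjugacy classes in parabolic subgroups of semisimple algebraic groups}, Bull. London Math. Soc. {\bf 6} (1974), 21--24.

\bibitem[Ri${}_2$]{rich2} {\sc R.~W.~Richardson}, \emph{On orbits of algebraic groups and Lie groups}, Bull. Austral. Math. Soc. {\bf 25} (1982), 1--28.

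\bibitem[Ro]{rosenlicht} {\sc M.~Rosenlicht}, \emph{Some basic theorems on algebraic groups}, Amer. J. Math. {\bf 78} (1956), 401--443.

\bibitem[SK]{sk} {\sc M.~Sato, T.~Kimura}, \emph{A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J. {\bf 65} (1977), 1--155.

\end{thebibliography}
\end{document}
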